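\documentclass[letterpaper,10pt,aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\grad}{\boldsymbol{\nabla}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Giant Fluctuations to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of tracers advected by thermal velocity fluctuations are
determined on scales $L$ large compared with the molecular scale. For every
$n$, the $n$th cumulant of the concentration is shown to be asymptotic to
$\gamma^{n-1}$ times an explicit sum over trees. Here
$\gamma=k_BT/(\eta\chi L^{d-2})$, $\eta$ is the viscosity and $\chi$ is the
renormalized diffusion coefficient. This is proved at infinite Schmidt
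number in two and three dimensions, including the reversible case without
bare diffusion. It is also proved at every finite Schmidt number in three
dimensions, for any positive bare diffusion. The tree sums are those of
macroscopic fluctuation theory, whose validity for liquids has recently been
disputed. Linearized fluctuating hydrodynamics follows as the lowest order,
even in two dimensions, and mesoscopic models with a scale-dependent bare
diffusion coefficient are shown to reproduce all the cumulants.
\end{abstract}

\maketitle

A drop of dye spreading in still water obeys Fick's law only on average.
Each realization carries long-ranged ``giant'' fluctuations \cite{Vailati},
which are usually computed by linearizing the equations of fluctuating
hydrodynamics \cite{Book}. It is not obvious that this should work, because
the discarded term, the advection of concentration fluctuations by velocity
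fluctuations, is large enough to renormalize the diffusion coefficient
\cite{BM}. Donev, Fai and Vanden-Eijnden (DFV) \cite{DFV} showed that at
large Schmidt number this term can generate the whole Stokes-Einstein
coefficient, through a dynamics that is reversible in every realization.
They proposed mesoscopic models in which the bare diffusion coefficient
depends on the scale of observation. They also conjectured that the
linearized theory emerges at large scales in three dimensions, and argued
that it does not in two.

Later studies have clarified the lowest orders of the statistics. The
two-point function of the DFV model agrees with the linearized theory at
large scales in three dimensions \cite{EJ,Emergence}. Bussoletti \emph{et
al.} \cite{Skew} found a three-point skewness that survives for weak
gradients (see also \cite{Jafari}). They concluded that diffusion in liquids
obeys no central limit theorem and escapes macroscopic fluctuation theory
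(MFT) \cite{MFT}. The closest rigorous work is that of Galeati and Luo
\cite{GL}, who proved a central limit theorem and a large deviation
principle for transport in a periodic box by a white-in-time velocity with
spectrum $k^{-2\alpha}$, $0<\alpha<d/2$. This covers the three-dimensional
DFV model with a sharp cutoff. It excludes $d=2$ and finite Schmidt numbers,
and neither theorem gives the asymptotics of the higher cumulants. Gaussian
limits are also known for short-range correlated velocities that are white in
time or become so in the limit \cite{KLM,DH}.

In this Letter we obtain the leading behavior of \emph{all} the cumulants
and prove that it is given by MFT, applied to concentration and momentum
together. We do this for the reversible model in two and three dimensions,
and for the underlying three-dimensional model at finite Schmidt number,
where the correlation functions obey no closed equations. Advection at the
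molecular scale is never assumed to be weak.

We use the model of \cite{DFV}. The concentration $c$ diffuses with a bare
coefficient $\chi_0$ and is advected by a velocity $\V u$, the equilibrium
solution of the linearized fluctuating Navier-Stokes equation smoothed at the
molecular scale $\sigma$. Thus $\V u$ is a centered Gaussian field with
spectrum $(k_BT/\rho)\hat K(\sigma\V k)^2e^{-\nu k^2|t-t'|}\V P_{\V k}$,
where $\nu=\eta/\rho$ and $\V P_{\V k}=\V I-\V k\otimes\V k/k^2$. The filter
$\hat K$ is a real radial Schwartz function with $|\hat K|\le\hat K(0)=1$.
As in \cite{DFV}, gravity and the stochastic mass flux are omitted. We
measure lengths in units of $L$ and times in units of $L^2/\chi$, where
$\chi$ is the effective diffusion coefficient specified below, and set
\[
\ep=\frac{\sigma}{L},\quad \beta=\frac{\chi_0}{\chi},\quad
S=\frac{\nu}{\chi},\quad \gamma=\frac{k_BT}{\eta\chi L^{d-2}}.
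\]
The model becomes
\begin{equation}
\partial_tc+\V u\cdot\grad c=\beta\nabla^2c,\qquad c(\V r,0)=c_0(\V r),
\label{model}
\end{equation}
and $\V u$ has covariance $\gamma\cC_\ep$, with Fourier symbol
\begin{equation}
\hat\cC_\ep=\hat K(\ep\V k)^2\,\V P_{\V k}\times
\begin{cases}
2k^{-2}\delta(t-t') & \text{(I)}\\
S\,e^{-Sk^2|t-t'|} & \text{(II).}
\end{cases}
\label{cov}
\end{equation}
We let $L\to\infty$ with the material parameters and the rescaled profile
$c_0$ held fixed.

Case I is the DFV limit of infinite Schmidt number. Equation \eqref{model} is
read in the Stratonovich sense, and $\chi_0\ge0$; it is reversible when
$\chi_0=0$. The domain is $\mathbb R^3$, or a periodic box of side $2\pi$ in
$d=2$ or $3$ with the mode $\V k=0$ of the velocity removed. The profile
$c_0$ and all its derivatives are bounded, which allows a planar interface.
We write $\cC_\ep=R_\ep\,\delta(t-t')$, and $\int_{\V k}$ for $(2\pi)^{-d}$
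times the integral or sum over wavevectors. The coefficient $\chi$ is that of
the It\^o form of the equation, so that
$\beta\V I+\gamma R_\ep(\V r=0)/2=\V I$.

Case II has any finite Schmidt number and any $\chi_0>0$. The domain is
$\mathbb R^3$, and $c_0$ is smooth with compact support. Here $\chi$ is
defined by the following known result \cite{FK}. Let a spatially smooth,
incompressible velocity be stationary and ergodic in space-time, and let it
have a stationary vector potential, both fields having finite moments of all
orders. Then the displacement of a tracer with $\chi_0>0$ converges in law,
under diffusive scaling, to a Brownian motion with a deterministic
covariance. Our field qualifies because $k^{-2}\hat K^2$ is integrable in
$d=3$. By isotropy the limit has a scalar diffusion coefficient
$\chi\ge\chi_0$.

In three dimensions $\gamma$ is $6\pi$ times the ratio of the Stokes-Einstein
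radius to $L$, so it is of order $\ep$. In two dimensions
$\gamma\sim4\pi/\ln(1/\ep)$. Although $\gamma\to0$, this is not an ordinary
weak-noise limit: the velocity at wavenumbers up to $1/\ep$ still raises the
diffusion coefficient from $\beta$ to $1$.

Our observables are $F_i=\int\phi_i(\V r)c(\V r,t_i)\,d\V r$, with $\phi_i$
smooth and compactly supported and $0<t_i\le t_*$. Let $Q$ be the product of
the domain with $[0,t_*]$, and let $(\cdot,\cdot)$ be the scalar product of
$L^2(Q)$. For a deterministic incompressible drift $\V h$, consider the
\emph{renormalized} equations
\begin{equation}
\begin{aligned}
\partial_t\bar c+\V h\cdot\grad\bar c&=\nabla^2\bar c,&\bar c(0)&=c_0,\\
-\partial_t\bar\psi_i-\V h\cdot\grad\bar\psi_i&=\nabla^2\bar\psi_i,
&\bar\psi_i(t_i)&=\phi_i,
\end{aligned}
\label{macro}
\end{equation}
with $\bar\psi_i=0$ for $t>t_i$. The functional
$\bar F_i(\V h)=\int\phi_i\bar c(t_i)\,d\V r$ has derivative
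$D\bar F_i[\V h']=(\bar{\V J}_i,\V h')$, where
$\bar{\V J}_i=\bar c\,\grad\bar\psi_i$.

To a tree on the vertices $1,\dots,n$ we assign a value by placing $\bar F_i$
at vertex $i$, differentiating it once for each incident edge, and
contracting along the edges with a covariance $\cC$. Explicitly, choose a
root and work inward from the leaves. A vertex $j$ other than the root, with
children $j_1,\dots,j_m$, passes to its parent the field
\begin{equation}
\V h_j=\cC\,D^m\bar{\V J}_j[\V h_{j_1},\dots,\V h_{j_m}].
\label{tree}
\end{equation}
If the root $i$ has children $i_1,\dots,i_m$, the value of the tree is
$D^m\bar F_i[\V h_{i_1},\dots,\V h_{i_m}]$. By symmetry it does not depend on
the root. Let $\cM_n$ be the sum over all trees, with $\cC=\cC_0$ and the
derivatives taken at $\V h=0$. For identical observables,
$\cM_2=(\bar{\V J},\cC_0\bar{\V J})$ and
$\cM_3=3D^2\bar F[\cC_0\bar{\V J},\cC_0\bar{\V J}]$.

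Our main result concerns the joint cumulants
$\kappa_n=\kappa(F_1,\dots,F_n)$. \emph{For every $n\ge2$ and $\theta>0$, as
$L\to\infty$,}
\begin{align}
\kappa_n&=\gamma^{n-1}\left[\cM_n+O(\gamma^{1-\theta})\right]
&&\text{(I)},\label{mainI}\\
\kappa_n&=\gamma^{n-1}\left[\cM_n+o(1)\right]&&\text{(II)}.\label{mainII}
\end{align}
\emph{In case II, moreover, for all $n\ge2$ and all $L$,}
\begin{equation}
|\kappa_n|\le C^n(n-2)!\,\gamma^{n-1},
\label{bound}
\end{equation}
\emph{where $C$ depends only on $\beta$, $S$, $t_*$ and a bound on the $L^2$
and $L^\infty$ norms of $c_0$ and the $\phi_i$.} We will also show that the
power $n-1$ is sharp for every $n$. Below, $C$ denotes constants independent
of $L$.

The sums $\cM_n$ are the predictions of MFT. That theory gives a velocity
history the weight $\exp[-(\V h,\cC_0^{-1}\V h)/2\gamma]$ and lets the
concentration follow \eqref{macro}; in case I this is the action found in
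\cite{GL}. The generating function $\Phi(\lambda)$ of an observable is then
the stationary value of
\begin{equation}
\lambda\bar F(\V h)-\tfrac12(\V h,\cC_0^{-1}\V h).
\label{action}
\end{equation}
Iterating the stationarity condition $\V h=\lambda\cC_0\bar{\V J}(\V h)$
produces \eqref{tree}. Hence $\Phi'=\bar F(\V h)$ is the sum over rooted
trees, and $\Phi=\lambda\bar F(0)+\sum_{n\ge2}\lambda^n\cM_n/n!$ as a power
series. In case II, \eqref{mainII} and \eqref{bound} show that this series
converges, and that $\gamma\ln\av{e^{\lambda F/\gamma}}\to\Phi(\lambda)$ in a
complex disk around the origin.

The normalized fluctuations $(F_i-\av{F_i})/\sqrt\gamma$ have cumulants of
order $\gamma^{n/2-1}$. They therefore become jointly Gaussian with
covariance $\cM_2$. This is the law given by the linearized equation
\begin{equation}
\partial_t\tilde c=\nabla^2\tilde c-\V v\cdot\grad\bar c,
\label{linear}
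\end{equation}
where $\V v$ has covariance $\cC_0$ and $\bar c$ obeys Fick's law. Note that
the diffusion coefficient is renormalized, while the coupling to $\V v$ is
not. In case II we also get a rate. The distribution function of a
standardized variable whose cumulants are at most $n!\,\Delta^{2-n}$ in
modulus for $n\ge3$ is within $C/\Delta$ of the normal one \cite{SS}. When
$\cM_2>0$, \eqref{bound} thus gives an error $O(\sqrt{\sigma/L})$.

We first prove \eqref{mainI}. The idea is to estimate the error of
linearization in the presence of an arbitrary smooth drift, and then to
generate the trees by varying that drift. Call $\V h=R_\ep\V g$
\emph{admissible} if $\V g(\cdot,t)$ is a Schwartz function (a smooth
function, in the box) with seminorms bounded in $t$. All estimates will be
uniform for $\V g$ in bounded sets and small $\ep$. An admissible drift is
incompressible and is bounded together with all its spatial derivatives. By
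standard parabolic estimates $\bar c$ is bounded in the same way, and
$\bar\psi_i$ is Schwartz. The same holds for their derivatives with respect
to $\V h$. Hence \eqref{tree}, with $\cC=\cC_\ep$, produces only admissible
fields.

Let $\av{\cdot}_{\V h}$ and $\kappa_{\V h}$ refer to the velocity
$\V u=\V h+\V\xi$, where $\V\xi$ is centered with covariance
$\gamma\cC_\ep$. The solution $c$ is obtained by carrying $c_0$ along a
volume-preserving stochastic flow and averaging over the molecular noise
\cite{Kunita}, so $|c|\le\sup|c_0|$. Its It\^o equation is
\[
\partial_tc+\V h\cdot\grad c=\nabla^2c-\grad\cdot(c\,\V\xi).
\]
Testing against $\bar\psi_i$, as in \cite{GL}, gives
$\av{F_i}_{\V h}=\bar F_i(\V h)$ and
\begin{gather}
F_i-\bar F_i(\V h)-(\bar{\V J}_i(\V h),\V\xi)
=(c'\grad\bar\psi_i,\V\xi),\label{rem}\\
c'(t)\equiv c(t)-\bar c(t)=-\int_0^tU(t,s)\,\grad\cdot(c\,\V\xi)\,ds.
\label{mild}
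\end{gather}
Here $U$ is the propagator of the first equation in \eqref{macro}, and the
integrals are It\^o integrals.

Let $\omega=(1+r^2)^{-1}$ in $\mathbb R^3$ and $\omega=1$ in the box, so that
$\|\omega c(t)\|_{L^2}\le C$. Parabolic smoothing in Sobolev spaces gives
\[
\|\omega U(t,s)\grad\cdot\V f\|_{H^{-1}}
\le C(t-s)^{-3/8}\|\omega\V f\|_{H^{-3/4}}.
\]
The quadratic variation of $\omega c\,\V\xi$ in $H^{-3/4}$, per unit time, is
at most
\[
C\gamma\|\omega c\|_{L^2}^2\,\sup_{\V p}\int_{\V q\ne0}
q^{-2}\left(1+|\V p+\V q|^2\right)^{-3/4}\le C\gamma,
\]
because $2+3/2>d$. Since $(t-s)^{-3/4}$ is integrable, the
Burkholder-Davis-Gundy inequality applied to \eqref{mild} yields
$\av{\|\omega c'(t)\|_{H^{-1}}^p}_{\V h}\le C_p\gamma^{p/2}$ for all $p\ge2$.
The product of $\omega c'$ with the Schwartz function
$\omega^{-1}\grad\bar\psi_i$ lies in $H^{-1}$ and has a Fourier transform
bounded on $k\le1$, where $k^{-2}$ is integrable in $\mathbb R^3$. So
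\eqref{rem} has quadratic variation at most
$C\gamma\int\|\omega c'\|^2_{H^{-1}}dt$. A second use of the same inequality
gives
\begin{equation}
\big\langle|F_i-\bar F_i(\V h)-(\bar{\V J}_i(\V h),\V\xi)|^p
\big\rangle_{\V h}\le C_p\gamma^p.
\label{lin}
\end{equation}

Next we show that moments depend smoothly on the drift, uniformly in $\ep$.
This is the delicate point when $\chi_0=0$, since we then have no uniform
control of $\grad c$. We use the Lagrangian formula
\begin{equation}
\Big\langle\prod_{i=1}^mF_i\Big\rangle_{\V h}
=\int\Big\langle\prod_i\phi_i(\V X_i(t_i))\Big\rangle
\prod_ic_0(\V r_i)\,d\V r_i.
\label{lagr}
\end{equation}
The $m$ tracers start at $\V r_i$. When they are at positions $\V x_i$, their
drifts are $\V h(\V x_i)$ and the covariance matrix $\V A$ of their noise has
blocks $2\beta\delta_{ij}\V I+\gamma R_\ep(\V x_i-\V x_j)$. For $\beta=0$
this matrix degenerates when tracers meet. We claim that it nevertheless
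dominates any admissible drift: for all positions $\V x_i$ and vectors
$\V\zeta_i$,
\begin{equation}
\Big|\sum_{i=1}^m\V\zeta_i\cdot\V h(\V x_i)\Big|^2\le C_m\gamma\,\cE,
\label{dom}
\end{equation}
where, with $\V Z(\V k)=\sum_j\V\zeta_je^{i\V k\cdot\V x_j}$,
\[
\cE=\sum_{i,j}\V\zeta_i\cdot R_\ep(\V x_i-\V x_j)\V\zeta_j
=2\!\int_{\V k\ne0}\!\frac{\hat K(\ep\V k)^2}{k^2}|\V P_{\V k}\V Z|^2.
\]

The proof uses an elementary device from Tur\'an's power sum method
\cite{Turan}. A vector sequence $a_l=\sum_{j=1}^m(b_j+lb_j')z_j^l$ with
$|z_j|=1$ is annihilated by $\prod_j(\mathsf T-z_j)^2$, where $\mathsf T$ is
the shift in $l$. Expanding this product gives
\begin{equation}
|a_0|\le4^m\max_{1\le l\le2m}|a_l|.
\label{turan}
\end{equation}
Let $1\le\Lambda\le q\le(4m+1)\Lambda$. Apply \eqref{turan} to
$a_l=(\V q+l\V k)\times\V Z(\V q+l\V k)$, square, and average over
$k\le\Lambda$. Since $|\V k\times\V Z|=k|\V P_{\V k}\V Z|$, we find
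\begin{equation}
|\V P_{\V q}\V Z(\V q)|^2\le\frac{C_m}{\Lambda^{d+2}}
\int_{k\le(6m+1)\Lambda}k^2|\V P_{\V k}\V Z(\V k)|^2.
\label{shell}
\end{equation}
The same bound holds for $0<q\le\Lambda$. Indeed, apply \eqref{turan} to
$a_l=\V P_{\V q}\V Z((1+lN)\V q)$ with $N=\lceil\Lambda/q\rceil$. The
wavevectors with $1\le l\le2m$ are parallel to $\V q$ and lie in the range
already treated.

Choose $b>0$ so that $\hat K\ge1/2$ on the ball of radius $(6m+1)b$. Multiply
\eqref{shell} by $\Lambda^{d-3}$ and integrate over
$\ep^{-1/2}\le\Lambda\le b/\ep$. On the left,
$\int\Lambda^{d-3}d\Lambda\ge1/(C\gamma)$ for both $d=2$ and $d=3$. On the
right, $\int\Lambda^{-5}d\Lambda\le Ck^{-4}$. Therefore
$|\V P_{\V q}\V Z(\V q)|^2\le C\gamma\cE$ for $0<q\le\ep^{-1/2}$. Now write
\[
\sum_i\V\zeta_i\cdot\V h(\V x_i)=2\int_{\V q\ne0}
\frac{\hat K(\ep\V q)^2}{q^2}\,\hat{\V g}(\V q)\cdot\V P_{\V q}\V Z(\V q).
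\]
The range $q\le\ep^{-1/2}$ contributes at most $C\sqrt{\gamma\cE}$. By the
Cauchy-Schwarz inequality the rest contributes at most
$C\|\V g\|_{L^2}\sqrt{\ep\cE}$. Since $\ep\le C\gamma$, this proves
\eqref{dom}.

By \eqref{dom}, the vector $(\V h(\V x_i))_{i\le m}$ equals $\V A^{1/2}\V y$
with $|\V y|\le C$. Girsanov's theorem then shows that adding admissible
drifts $\sum_js_j\V h_j$ multiplies the law of the tracers by
\[
\exp\Big(\sum_js_jM_j-\tfrac12\sum_{j,l}s_js_l[M_j,M_l]\Big),
\]
where the martingales $M_j$ have quadratic variations bounded by $C$. Every
$s$-derivative of this density is bounded in mean square for $|s_j|\le1$.
Each tracer separately is a Brownian motion with a bounded drift, so the mean
square of $\prod_i\phi_i(\V X_i(t_i))$ has Gaussian decay in every $\V r_i$.
Thus \eqref{lagr}, and with it every cumulant of the $F_i$, has
$s$-derivatives of all orders that are bounded uniformly in $\ep$.

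We can now generate the trees. For a set $B$ of indices, let
$\cM^\ep_B(\V h)$ be the sum over trees on $B$, with covariance $\cC_\ep$ and
derivatives taken at $\V h$; a single vertex $i$ has the value
$\bar F_i(\V h)$. We prove by induction on $|B|$ that, for every $\theta>0$,
\begin{equation}
\kappa_{\V h}(F_B)=\gamma^{|B|-1}\cM_B^\ep(\V h)+O(\gamma^{|B|-\theta}).
\label{ind}
\end{equation}
For $|B|=1$ there is no error. Whenever \eqref{ind} holds, it may also be
differentiated in admissible directions. To see this, let $e(s)$ be the error
at $\V h+\sum_js_j\V h_j$. Its $C^N$ norm on the cube $|s_j|\le1$ is bounded
for every $N$, by the previous paragraph. The interpolation inequality
$\|e\|_{C^l}\le C\|e\|_{C^0}^{1-l/N}\|e\|_{C^N}^{l/N}$, with $N$ large, then
costs only an arbitrarily small power of $\gamma$.

Suppose \eqref{ind} holds for $|B|<n$. Fix $\V h$, put
$\V g_i=\bar{\V J}_i(\V h)$, and define the Gaussian variables
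$G_i=(\V g_i,\V u)$. Cumulants of order $n\ge2$ ignore additive constants, so
\eqref{lin} and H\"older's inequality give
$\kappa_{\V h}(F_1-G_1,\dots,F_n-G_n)=O(\gamma^n)$. By multilinearity,
\begin{equation}
\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\kappa_{\V h}(G_I,F_{I^c})
=O(\gamma^n).
\label{incl}
\end{equation}
Tilting the Gaussian law by $\exp(\sum_is_iG_i/\gamma)$ shifts the drift by
$\sum_is_i\cC_\ep\V g_i$. Hence, if neither $I$ nor $I^c$ is empty,
\[
\kappa_{\V h}(G_I,F_{I^c})=\gamma^{|I|}\,
D^{|I|}\kappa_{\V h}(F_{I^c})\big[(\cC_\ep\V g_i)_{i\in I}\big].
\]
Insert \eqref{ind}. A derivative in the direction $\cC_\ep\V g_i$ attaches
$i$ as a leaf to a vertex of $I^c$. Up to $O(\gamma^{n-\theta})$, the right
side is therefore $\gamma^{n-1}$ times the sum over those trees on
$\{1,\dots,n\}$ in which every element of $I$ is a leaf.

For $n\ge3$ this description also holds when $I^c$ is empty, because the
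Gaussian cumulant vanishes and no tree consists only of leaves. Each tree
then enters \eqref{incl} with weight $\sum(-1)^{|I|}=-1$, summed over the
nonempty subsets of its leaves. The remaining term, $I=\emptyset$, is the
cumulant we want, and \eqref{ind} follows. For $n=2$ the three nonempty sets
$I$ each give the single tree, with total weight $-1-1+1=-1$ again. Finally
set $\V h=0$. Since $|1-\hat K(\ep\V k)^2|\le C\ep^2k^2$, replacing $\cC_\ep$
by $\cC_0$ changes each tree by $O(\ep^2)$. This proves \eqref{mainI}.

The same proof justifies the mesoscopic models of DFV. In these the velocity
is filtered once more, at a scale $\delta\le L$, and the bare coefficient is
raised so as to keep $\chi$ fixed. The It\^o equation keeps its form, so
\eqref{lin} is unchanged, and the new admissible drifts are among the old
ones. Let $\V N\ge0$ be the part of $\V A$ removed by the filter, and
$\V N_0$ its block diagonal. The new tracer covariance is
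$\V A-\V N+\V N_0$. It is at least $\V A/m$, because $\V N\le m\V N_0$ and
$\V N\le\V A$, so the Girsanov argument applies. We conclude that
\eqref{mainI} holds for the mesoscopic model, uniformly in $\delta$, with an
extra $O(\delta^2/L^2)$ inside the bracket. Filtering $c_0$ or the $\phi_i$
changes $\cM_n$ by the same order. A renormalization chosen to match the mean
thus matches every cumulant when $\delta\ll L$.

We turn to finite Schmidt numbers, where It\^o calculus no longer closes the
equations. We use instead the forest formula of Brydges, Kennedy, Abdesselam
and Rivasseau \cite{BKAR}. For functions of a Gaussian vector with covariance
$\gamma\cC_\ep$, bounded together with all their derivatives, it reads
\begin{equation}
\kappa_n=\gamma^{n-1}\sum_\tau\int_{[0,1]^{n-1}}
\av{V_\tau(\V u_1,\dots,\V u_n)}_w\,dw.
\label{bkar}
\end{equation}
The sum runs over trees on $\{1,\dots,n\}$, with one parameter $w_e$ for each
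edge. The replicas $\V u_i$ are jointly Gaussian, and each has the law of
$\V u$. The cross-covariance of $\V u_i$ and $\V u_j$ is $\gamma\cC_\ep$
times the smallest $w_e$ on the path from $i$ to $j$. The value $V_\tau$ is
computed as in \eqref{tree} with $\cC=\cC_\ep$, but from the \emph{exact}
functionals $F_j$ and $\V J_j=c\grad\psi_j$, evaluated at $\V u_j$. Here
$\psi_j$ solves the adjoint of \eqref{model} with final value $\phi_j$.
Following the strategy of the loop vertex expansion \cite{LVE}, we bound the
vertices in operator norm, uniformly in the field.

With all norms taken over $Q$, define
\[
\|a\|_X=\|a\|_\infty+\|a\|_2+\|\grad a\|_2,\quad
\|\V f\|_Y=\|\V f\|_2+\|\V f\|_6.
\]
Almost surely $\V u$ is smooth in space and grows at most linearly. Being
incompressible, it then drops out of energy estimates. Together with the
maximum principle this gives $\|c\|_X,\|\psi_j\|_X\le C$. Let $a=\cG\V f$
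solve
\[
\partial_ta+\V u\cdot\grad a-\beta\nabla^2a=-\grad\cdot\V f,\qquad a(0)=0.
\]
We claim that, with constants independent of $\V u$ and $\ep$,
\begin{equation}
\|\cG\V f\|_X\le C\|\V f\|_Y,\qquad
\|\cC_\ep\V g\|_Y\le C\|\V g\|_2.
\label{ops}
\end{equation}

For the first bound, the energy estimate gives
$\|a\|_2+\|\grad a\|_2\le C\|\V f\|_2$. To control $\|a\|_\infty$ we use De
Giorgi truncation. Take $\|\V f\|_Y=1$, and let $\mu(z)$ be the measure of
$\{a>z\}$ in $Q$, so that $\mu(1)\le C$. Test the equation with $(a-z)_+$ and
use the embedding of $L^\infty_tL^2\cap L^2_tH^1$ in $L^{10/3}(Q)$. This
gives, for $z'>z>0$,
\[
(z'-z)\,\mu(z')^{3/10}\le C\|\V f\,1_{a>z}\|_2\le C\mu(z)^{1/3}.
\]
Because $1/3>3/10$, Stampacchia's iteration lemma \cite{Stamp} shows that
$\mu$ vanishes above a level that depends only on $C$. The same applies to
$-a$, and to the adjoint equation. For the second bound, the Cauchy-Schwarz
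inequality in time, applied to \eqref{cov}, gives
\[
|\widehat{\cC_\ep\V g}(\V k,t)|^2\le\min\Big(S^2t_*,\frac{S}{k^2}\Big)
\int_0^{t_*}|\hat{\V g}(\V k,s)|^2ds.
\]
So $\cC_\ep\V g$ is bounded in $H^1\subset L^2\cap L^6$ at each time, which
proves \eqref{ops}.

The derivative of $c$ in incompressible directions $\V h_1,\dots,\V h_m$ is
the sum of the terms
\begin{equation}
\cG\big(\V h_1\,\cG(\V h_2\cdots\cG(\V h_mc))\big)
\label{dyson}
\end{equation}
over the $m!$ orderings, and there is a similar formula for $\psi_j$. Since
$\|\V ha\|_Y\le\|\V h\|_Y\|a\|_X$, \eqref{ops} and Leibniz's rule give
\begin{equation}
\|D^m\V J_j[\V h_1,\dots,\V h_m]\|_2\le C^{m+1}m!\prod_l\|\V h_l\|_Y.
\label{vertex}
\end{equation}

This bound justifies \eqref{bkar} in infinite dimensions. At fixed $\ep$ the
Cameron-Martin space of $\V u$ embeds in $L^2\cap L^\infty\subset Y$, so the
derivatives of $F_j$ are uniformly bounded multilinear forms on it. Apply
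\eqref{bkar} to the conditional expectations of the $F_j$ given the first $N$
coordinates of $\V u$ in an orthonormal basis of that space. By martingale
convergence in Hilbert space, the fields \eqref{tree} converge almost surely
as $N\to\infty$, successively from the leaves inward. Dominated convergence
then gives \eqref{bkar}.

Alternating \eqref{vertex} with the second bound in \eqref{ops} shows that
$|V_\tau|\le C^n\prod_j(d_j-1)!$, where $d_j$ is the degree of vertex $j$.
There are $(n-2)!/\prod_j(d_j-1)!$ trees with given degrees, and fewer than
$4^n$ degree sequences. This proves \eqref{bound}.

It remains to find the limit of $V_\tau$, and this is where $\beta$ is
replaced by $1$. Let $a$ solve \eqref{model} from a smooth, compactly
supported profile $f$ at time $s$. The invariance principle quoted above says
that $\av{\hat a(\V k,t)}\to e^{-k^2(t-s)}\hat f(\V k)$. Now apply
\eqref{bkar} with $n=2$ to $\int\phi\,a(t)\,d\V r$. Since $\cC_\ep$
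annihilates gradients, $a\grad\psi$ may be replaced by $-\psi\grad a$, so the
variance is at most $C\gamma\|\phi\|_\infty^2$. As
$\|a(t)\|_{L^1}\le\|f\|_{L^1}$, this extends to $\phi=e^{-i\V k\cdot\V r}$.
Every Fourier mode of $a$ is thus bounded and converges in mean square. The
modes with $k>\Lambda$ contribute at most $C/\Lambda^2$ to $\|a\|_2^2$, by
the energy estimate. Hence $a$ converges in $L^2(Q)$, in mean square, to the
solution of the heat equation with unit coefficient.

In particular $c\to\bar c$, where bars now refer to \eqref{macro} at
$\V h=0$. Duhamel's formula gives $\cG\V f\to\bar\cG\V f$ for smooth,
compactly supported $\V f$, with $\bar\cG$ the operator for $\V u=0$ and
$\beta=1$. Because $\cG$ is bounded on $L^2(Q)$ uniformly in $\V u$, it
follows that
\begin{equation}
\V f_\ep\to\V f\quad\Longrightarrow\quad\cG\V f_\ep\to\bar\cG\V f.
\label{hom}
\end{equation}
Here $\V f$ is deterministic, $\V f_\ep$ may depend on all the replicas, and
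convergence is in $L^2(Q)$ in probability. The same statements hold for the
adjoint equation, since $-\V u(\V r,t_j-t)$ has the law of $\V u$.

We now move from the leaves of $\tau$ to its root. Suppose that the fields
entering a vertex converge, in this sense, to their counterparts in $\cM_n$.
If $\V h\to\bar{\V h}$, and $a\to\bar a$ with $a$ uniformly bounded, then
$\V ha\to\bar{\V h}\bar a$. By \eqref{hom}, each term \eqref{dyson} therefore
converges to its barred version. So $D^m\V J_j$ is a sum of products
$a\grad b$, where $a\to\bar a$, $b\to\bar b$, and all four functions are
bounded in $X$. The gradients need not converge strongly, but
\begin{multline*}
a\grad b-\bar a\grad\bar b=\grad\big[\bar a(b-\bar b)\big]\\
+(a-\bar a)\grad b-(b-\bar b)\grad\bar a.
\end{multline*}
The first term is annihilated by $\cC_\ep$. The other two are bounded in
$L^2$ and tend to zero in $L^1$, hence in $L^{6/5}$. By the dual of
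\eqref{ops}, $\cC_\ep$ is uniformly bounded from $L^{6/5}$ to $L^2$. Also
$\cC_\ep\to\cC_0$ strongly on $L^2$. The field leaving the vertex therefore
converges to its counterpart in $\cM_n$.

At the root, the same expression is paired with an incompressible field that
converges in $L^2$ and is bounded in $L^6$, and the pairing converges for the
same reasons. Thus, for each $w$, $V_\tau$ tends in probability to the value
of $\tau$ in $\cM_n$. This limit does not depend on $w$, and $V_\tau$ is
bounded, so \eqref{bkar} gives \eqref{mainII}.

Finally we check that the powers of $\gamma$ are sharp. Let $c_0$ be smooth,
nonconstant, and compactly supported or periodic. Take $n$ identical
observables at a small time $t$, with $\phi=c_0+zf$, where $f$ is a test
function with $\grad f\times\grad c_0\not\equiv0$. Rescale time to $[0,1]$.
All the fields in a tree are smooth, so as $t\to0$ the ratio $\cM_n/t^{n-1}$
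in case I, or $\cM_n/t^{2n-2}$ in case II, tends to the tree sum for pure
advection. The limiting covariance $\cC$ is $\cC_0$ in case I, and the
time-independent $S\V P$ in case II. Pure advection conserves the $L^2$ norm,
so
\[
\int c_0\,\bar c(1)\,d\V r=\|c_0\|^2-\tfrac12\|\bar c(1)-c_0\|^2.
\]
Let $W\V h=-\int_0^1\V h\cdot\grad c_0\,ds$ be the linear part of
$\bar c(1)-c_0$. Each leaf then carries $zW^*f$, and each vertex of degree
two carries $-W^*W+O(z)$. For small $z$ the $n!/2$ trees with only two leaves
dominate, and the sum is
\[
(-1)^n\frac{n!}{2}\,z^2\int f\,(W\cC W^*)^{n-1}f\,d\V r+O(z^3).
\]
The operator $W\cC W^*$ is bounded and nonnegative. It does not annihilate
$f$, because $f\grad c_0$ has a nonzero curl. The integral is therefore
positive, and $\cM_n\ne0$ if first $z\ne0$ and then $t$ are chosen small
enough.

In summary, the molecular scale enters the leading behavior of every cumulant
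only through the diffusion coefficient $\chi$. Giant fluctuations are
non-Gaussian at every order, by amounts that can be computed from the
macroscopic action \eqref{action}. In three dimensions the skewness is of
order $(\sigma/L)^{1/2}$ and the excess kurtosis of order $\sigma/L$. This is
consistent with the computations of \cite{Skew}, where the gradient was
weakened at a fixed separation of the observation points, a limit that leaves
$\gamma$ unchanged. A nonzero skewness does not, however, signal a failure of
MFT, which gives its leading term once momentum is included. In two
dimensions, contrary to the expectation in \cite{DFV}, the linearized
equation \eqref{linear} becomes exact for observables on the scale of the
box. The approach is very slow, with a skewness of order
$[\ln(L/\sigma)]^{-1/2}$.

Several questions remain. Our results concern smooth observables on the scale
$L$, not point values or the spectrum near the molecular scale. At finite
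Schmidt number the proof needs $d=3$ and $\chi_0>0$, and it gives no rate in
\eqref{mainII}. Walls, buoyancy and the nonlinearity of the momentum equation
have not been treated. On the experimental side, $\cM_n$ contains no
adjustable parameter once $\chi$, $\eta$ and $\rho$ are known. Repeated
photobleaching measurements on nanocolloids, where $\sigma/L$ need not be
very small, could test the third and fourth cumulants.

\end{document}
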